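\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Qx}{Q_{B,\xi}}
\newcommand{\ketbra}[1]{|#1\rangle\langle#1|}

\title[The Dixmier trace of (non-homogeneous) magnetic operators]{The Dixmier trace and the trace per unit volume of (non-homogeneous) magnetic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Nittis, Gomi and Moscolari expressed the trace per unit volume of a summable function of the Landau Hamiltonian as a Dixmier trace regularized by the harmonic oscillator. The known extensions of their formula assume covariance under magnetic translations. We compute this Dixmier trace for every bounded positive operator with finite upper trace per unit volume, without any assumption of symmetry, locality or regularity. The result differs from the trace per unit volume by two explicit corrections. Both vanish when the magnetic energy grows more slowly than every power of the distance, and no fixed power is enough. We also find a necessary and sufficient condition for the original formula to hold uniformly in the centre of the oscillator. Finally, we extend the original theorem, with its whole class of summable functions, to arbitrary bounded potentials. At bounded energies we also allow singular potentials and variable magnetic fields.
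\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In units in which the magnetic length and the magnetic energy equal $1$, a planar electron in a uniform magnetic field is described on $L^2(\R^2)$ by the \emph{Landau Hamiltonian}
\[
H_B:=\tfrac12\big(K_1^2+K_2^2\big),\qquad K_1:=-\ii\partial_1-\frac{x_2}{2},\qquad K_2:=-\ii\partial_2+\frac{x_1}{2}.
\]
Its eigenvalues are the Landau levels $n+\frac12$, $n\in\N_0$, and its eigenprojections $\Pi_n$ have infinite rank. Extensive observables are therefore measured by the \emph{trace per unit volume}
\[
\mathcal T_B(T):=\lim_{k\to\infty}\frac{1}{|\Lambda_k|}\Tr\big(\chi_{\Lambda_k}T\chi_{\Lambda_k}\big).
\]
Here $\Lambda_k$ is a \emph{F{\o}lner sequence}: the sets are compact, they increase to $\R^2$, and $|\Lambda_k\triangle(\Lambda_k+y)|=o(|\Lambda_k|)$ for every $y\in\R^2$.

Let $Q_B:=-\Delta+|x|^2/4$ be the harmonic oscillator, and put $\Qx:=Q_B+2\xi$ for a fixed $\xi\geqslant0$. De Nittis, Gomi and Moscolari proved in \cite[Theorem 1.2]{DGM} that
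\begin{equation}\label{eq:DGM}
\Tr_{\rm Dix}\big(\Qx^{-1}T\big)=2\Omega_B\,\mathcal T_B(T),\qquad \Omega_B=\pi,
\end{equation}
for all $T$ in the class $\mathcal M_B^1$ of operators $\sum_n t_n\Pi_n$ with $\sum_n|t_n|<\infty$. The left-hand side is the Dixmier trace, recalled in Appendix \ref{app}. The formula is a continuum counterpart of a relation used in the noncommutative geometry of the quantum Hall effect \cite{BES}.

\medskip

De Nittis and Sandoval \cite[Theorem 1.2]{DS} extended \eqref{eq:DGM} to a noncommutative class of operators which commute with the magnetic translations; see also \cite{BD1}. The closest earlier result is due to Belmonte and De Nittis \cite[Theorem 1.2]{BD2}. It gives \eqref{eq:DGM}, in expectation, for a dense class of covariant families over an ergodic hull, defined by the absolute summability of continuous coefficients. A parallel theory uses a function of the position in place of $\Qx^{-1}$. It covers functions of $-\Delta+V$ with bounded $V$ \cite{AMSZ}, operators on discrete spaces \cite{AHMSZ}, and functions of elliptic operators on open manifolds \cite{HM}.

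Neither side of \eqref{eq:DGM} refers to a symmetry or to a Hamiltonian. One would thus like the formula to hold whenever both sides exist. This is false, and our first aim is to find the formula which does hold in general.

\medskip

We need some notation. Put $u(x):=|x|^2/2$ and $w:=\max\{1,u\}$. For $t\geqslant1$ let $\chi_t$ be the characteristic function of the disc $D_t:=\{u\leqslant t\}$, whose area is $2\Omega_Bt$. Define
\[
\rho_t=\rho_t(T):=\frac1t\,\chi_tT\chi_t,\qquad \Psi_T(N):=\int_1^N\Tr(\rho_t)\,\frac{\dd t}{t}.
\]
The operator $T$ has a trace per unit volume \emph{along discs} when $\Tr(\rho_t)$ has a finite limit as $t\to\infty$. This limit is $2\Omega_B\mathcal T_B(T)$, and it is then also the limit of $\Psi_T(N)/\log N$.

Let $\mathscr D_+$ be the cone of bounded operators $T\geqslant0$ such that
\[
\|T\|_*:=\|T\|+\sup_{t\geqslant1}\Tr(\rho_t)<\infty,
\]
and let $\mathscr D$ be its linear span. Every bounded positive operator with a trace per unit volume along discs lies in $\mathscr D_+$.

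For $T\geqslant0$ the eigenvalues of $\Qx^{-1}T$ are non-negative, and we denote by $\Sigma_N(T)$ the sum of the $N$ largest ones. We shall see that
\[
\mathcal D_\omega(T):=\Tr_{{\rm Dix},\omega}\big(\Qx^{-1/2}\,T\,\Qx^{-1/2}\big)
\]
is defined for all $T\in\mathscr D$. It equals $\Tr_{{\rm Dix},\omega}(\Qx^{-1}T)$ whenever the latter is defined, because the two operators have the same eigenvalues (Appendix \ref{app}).

The last ingredient is the \emph{virial operator}
\[
\Gamma:=w^{1/2}(Q_B+1)^{-1}w^{1/2}.
\]
Since $Q_B+1\geqslant w/2$, it satisfies $0\leqslant\Gamma\leqslant2$. Its classical counterpart, far from the origin, is twice the ratio between the potential energy and the total energy of the oscillator.

\begin{theorem}\label{th:general}
For $T\in\mathscr D_+$ define
\begin{equation}\label{eq:Phi}
\Phi_T(N):=\int_1^\infty\Tr\Big(\Gamma\,\rho_t\,\chi_{(1/N,\infty)}(\rho_t)\Big)\frac{\dd t}{t}.
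\end{equation}
There is a constant $C$, depending only on $\xi$ and on an upper bound for $\|T\|_*$, such that
\begin{equation}\label{eq:sandwich}
\Phi_T\Big(\frac{N}{\log^3N}\Big)-C\;\leqslant\;\Sigma_N(T)\;\leqslant\;\Phi_T\big(N\log^3N\big)+C,\qquad N\geqslant100.
\end{equation}
Consequently $\Qx^{-1/2}T\Qx^{-1/2}$ lies in the Dixmier ideal, and for every state $\omega$
\begin{equation}\label{eq:general}
\mathcal D_\omega(T)=\Lim_\omega\frac{\Phi_T(N)}{\log N}.
\end{equation}
This operator is measurable if and only if $\Phi_T(N)/\log N$ converges.
\end{theorem}

\noindent
The proof is in Section \ref{sec:general}. The function $\Phi_T$ differs from $\Psi_T$ in two ways. It contains the factor $\Gamma$, and the cutoff acts on the eigenvalues of $\rho_t$ and not on the volume. These are therefore the only obstructions to \eqref{eq:DGM} for positive operators. For a positive $T$ with a trace per unit volume along discs, the theorem gives
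\begin{equation}\label{eq:range}
0\leqslant\mathcal D_\omega(T)\leqslant4\Omega_B\,\mathcal T_B(T).
\end{equation}
Both bounds are optimal, even among projections whose trace per unit volume is the same along all F{\o}lner sequences (Proposition \ref{prop:ex1}).

\medskip

The two obstructions can be controlled by the weight of the high Landau levels,
\[
e_\eta(t)=e_\eta(t;T):=\sum_{n\geqslant t^\eta}\Tr(\Pi_n\rho_t),\qquad\eta>0.
\]

\begin{theorem}\label{th:energy}
Let $T\in\mathscr D_+$, and assume that $e_\eta(t)\to0$ as $t\to\infty$ for every $\eta>0$. Then
\begin{equation}\label{eq:logformula}
\Sigma_N(T)=\Psi_T(N)+o(\log N).
\end{equation}
In particular, $\mathcal D_\omega(T)=2\Omega_B\mathcal T_B(T)$ for all $\omega$ if $T$ has a trace per unit volume along discs.

No fixed exponent is enough. For each $\eta\in(0,\frac12)$ there is a $T\in\mathscr D_+$, commuting with $Q_B$, for which $e_\eta(t)\to0$ and $2\Omega_B\mathcal T_B(T)=1$ along discs, while
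\[
\Tr_{\rm Dix}\big(\Qx^{-1}T\big)=\frac1{1+\eta}.
\]
\end{theorem}

\noindent
The two halves are proved in Sections \ref{sec:reduction} and \ref{sec:examples}.

\medskip

The oscillator singles out an origin, whereas a trace per unit volume which is independent of the F{\o}lner sequence does not. It is thus natural to require \eqref{eq:DGM} uniformly in the centre of the oscillator. In this form the problem has a simple complete answer. Let
\[
(U_y\psi)(x):=\mathrm e^{-\frac\ii2(y_1x_2-y_2x_1)}\psi(x-y),\qquad y\in\R^2,
\]
be the magnetic translations. Put $T^y:=U_y^*TU_y$ and $F_J:=\sum_{n<J}\Pi_n$. For $S\geqslant0$ set
\[
\underline\tau(S):=\liminf_{t\to\infty}\ \inf_{y\in\R^2}\Tr\big(\rho_t(S^y)\big).
\]

\begin{theorem}\label{th:uniform}
For every bounded operator $T\geqslant0$ one has, in $[0,\infty]$,
\begin{equation}\label{eq:uniform}
\lim_{N\to\infty}\ \inf_{y\in\R^2}\frac{\Sigma_N(T^y)}{\log N}=\sup_{J\geqslant1}\ \underline\tau(F_JTF_J).
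\end{equation}
Assume moreover that $T$ has the same finite trace per unit volume along all F{\o}lner sequences. Then $\Sigma_N(T^y)/\log N$ converges to $2\Omega_B\mathcal T_B(T)$ uniformly in $y$ if and only if
\begin{equation}\label{eq:tight}
\sup_{J\geqslant1}\ \underline\tau(F_JTF_J)=2\Omega_B\mathcal T_B(T).
\end{equation}
\end{theorem}

\noindent
Condition \eqref{eq:tight} says that finitely many Landau levels carry all but an arbitrarily small part of the trace per unit volume. The proof is in Section \ref{sec:uniform}.

\medskip

The last result concerns perturbations of $H_B$. Here we obtain \eqref{eq:DGM} with the original ordering of the factors. For a Borel function $f$ on $\R$ put
\[
\|f\|_W:=\sum_{j\in\Z}\ \sup_{j\leqslant E<j+1}|f(E)|.
\]

\begin{theorem}\label{th:potential}
Let $V\in L^\infty(\R^2)$ be real, let $H:=H_B+V$, and let $T:=f(H)$ with $\|f\|_W<\infty$.
\begin{itemize}
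\item[(i)] $T\in\mathscr D$, the operator $\Qx^{-1}T$ lies in the Dixmier ideal, and
\[
\Tr_{{\rm Dix},\omega}\big(\Qx^{-1}T\big)=\Lim_\omega\frac{\Psi_T(N)}{\log N}.
\]
In particular \eqref{eq:DGM} holds whenever $\mathcal T_B(T)$ exists along discs.
\item[(ii)] Let $f\geqslant0$ and $c\in\R$. Then $2\Omega_B\mathcal T_B(T)=c$ along all F{\o}lner sequences if and only if $\Sigma_N(T^y)/\log N\to c$ uniformly in $y$.
\item[(iii)] For bounded $f$ of compact support, item {\rm(i)} also holds for
\[
H=\tfrac12(K_1-\alpha_1)^2+\tfrac12(K_2-\alpha_2)^2+V,
\]
where $V\in L^1_{\rm loc}(\R^2)$ is bounded below and $\alpha\in L^2_{\rm loc}(\R^2,\R^2)$ satisfies $\int_{|x|\leqslant R}|\alpha|^2=o(R^4)$. This fails if $o(R^4)$ is replaced by $O(R^4)$.
\end{itemize}
\end{theorem}

\noindent
For $V=0$ the operators $f(H)$ with $\|f\|_W<\infty$ form exactly the class $\mathcal M^1_B$. Thus \cite[Theorem 1.2]{DGM} is the case $V=0$ of item (i). In contrast with \cite{BD2}, there is no ergodicity, no continuity and no average over configurations.

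\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:osc} compares the harmonic oscillator with the position operators. Section \ref{sec:positive} contains the proofs of Theorems \ref{th:general} and \ref{th:energy}, together with the counterexamples. Section \ref{sec:uniform} deals with magnetic translations, and Section \ref{sec:pert} with the proof of Theorem \ref{th:potential}. Appendix \ref{app} collects the facts about the Dixmier trace which we use.

\section{The harmonic oscillator and the position operators}\label{sec:osc}

The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace norm and the Hilbert--Schmidt norm. We abbreviate $Q:=Q_B+1$.

\subsection{The Laguerre basis}

We follow \cite[Section 3.1]{DGM}. The dual momenta $G_1:=-\ii\partial_2-x_1/2$ and $G_2:=-\ii\partial_1+x_2/2$ commute with $K_1$ and $K_2$, and generate the $U_y$. The operators
\[
\mathfrak a^\pm:=\frac{K_1\pm\ii K_2}{\sqrt2},\qquad \mathfrak b^\pm:=-\frac{G_1\pm\ii G_2}{\sqrt2}
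\]
are the standard ladder operators for the first and the second index of the Laguerre basis $\{\psi_{n,m}\}_{n,m\in\N_0}$. The vector $\psi_{n,m}$ lies in the range of $\Pi_n$ and has angular momentum $n-m$. It is an eigenvector of $Q_B$ with eigenvalue $n+m+1$.\footnote{The eigenvalues listed in \cite{DGM} are larger by one. This amounts to a shift of $\xi$.}

Direct computation gives $x_1=K_2-G_1$, $x_2=G_2-K_1$ and
\begin{equation}\label{eq:Qu}
Q_B-u=G_2K_1+G_1K_2=\ii\,(\mathfrak a^+\mathfrak b^+-\mathfrak a^-\mathfrak b^-).
\end{equation}
In particular $w\Qx^{-1}$ is bounded.

The kernel of $\Pi_n$ equals $1/(2\pi)$ on the diagonal and has Gaussian decay in $|x-y|$. Therefore
\begin{equation}\label{eq:HS}
\|\zeta\,g(H_B)\|_2^2=\frac{\|\zeta\|_{L^2}^2}{2\pi}\sum_{n\geqslant0}\big|g(n+\tfrac12)\big|^2,\qquad \zeta\in L^2(\R^2).
\end{equation}
A special case is $\Tr(\chi_t\Pi_n\chi_t)=t$. Since $|D_t\triangle(D_t+y)|\leqslant C\sqrt t\,|y|$, the Gaussian decay also gives
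\begin{equation}\label{eq:comm}
\big\|[\chi_t,F_J]\big\|_2^2\leqslant C_J\sqrt t .
\end{equation}

\subsection{Localization of the resolvent}

\begin{lemma}\label{lem:loc}
There is a bounded operator $Y$ such that
\[
\Qx^{-1}=\int_1^\infty\chi_t\Gamma\chi_t\,\frac{\dd t}{t^2}+w^{-3/4}\,Y\,w^{-3/4}.
\]
\end{lemma}

\begin{proof}
The difference $\Qx^{-1}-Q^{-1}=(1-2\xi)\Qx^{-1}Q^{-1}$ has the form $w^{-1}Y'w^{-1}$ with $Y'$ bounded. It is thus enough to treat $Q^{-1}$. Its kernel $q(x,y)$ is symmetric and non-negative by Mehler's formula.

Let $\kappa\in\R^2$ with $|\kappa|^2=\frac12$, and let $v(x):=\mathrm e^{\kappa\cdot x}$. Then $Qv=\frac12(u+1)v\geqslant\frac12wv$. Take $g\in C_c^\infty(\R^2)$ with $0\leqslant g\leqslant\frac12wv$. The function $Q^{-1}g$ is a Schwartz function, and $Q(v-Q^{-1}g)\geqslant0$. Since the potential of $Q$ is positive, $v-Q^{-1}g$ cannot have a negative minimum. Hence $Q^{-1}g\leqslant v$. Monotone convergence yields
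\[
\int q(x,y)\,w(y)\,\mathrm e^{\kappa\cdot(y-x)}\dd y\leqslant2.
\]
Summing over the four choices of $\kappa$ parallel to the axes, we get
\[
\int q(x,y)\,w(y)\,\mathrm e^{|x-y|/2}\dd y\leqslant8.
\]
The function $w^{1/2}\geqslant1$ is $1$-Lipschitz, so $w(x)^{1/2}\leqslant(1+|x-y|)\,w(y)^{1/2}$. It follows that $\int\Gamma(x,y)|x-y|\dd y$ is bounded in $x$. By Schur's test, every kernel dominated by $\Gamma(x,y)|x-y|$ defines a bounded operator.

The integral in the statement has kernel $\Gamma(x,y)/\max\{w(x),w(y)\}$. If $w(x)\leqslant w(y)$, subtracting this kernel from $q(x,y)$ leaves
\[
0\leqslant\Gamma(x,y)\,\frac{w(y)^{1/2}-w(x)^{1/2}}{w(x)^{1/2}\,w(y)}\leqslant\frac{\Gamma(x,y)\,|x-y|}{w(x)^{3/4}\,w(y)^{3/4}}.
\]
The other case is symmetric, and the claim follows.
\end{proof}

\subsection{The virial operator}

The next lemma says that $\Gamma$ is close to $1$ on states whose magnetic momenta are small compared with $|x|$.

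\begin{lemma}\label{lem:virial}
Let $\psi\in L^2(\R^2)$. If the distributions $K_iw^{-1/2}\psi$ are in $L^2(\R^2)$, then
\begin{equation}\label{eq:vir1}
\|(\Gamma-1)\psi\|\leqslant C\Big(\|w^{-1/2}\psi\|+\sum_{i=1,2}\|K_iw^{-1/2}\psi\|\Big).
\end{equation}
Moreover, for every $\psi\in L^2(\R^2)$ and every $J\geqslant1$,
\begin{equation}\label{eq:vir2}
\|(\Gamma-1)F_J\psi\|\leqslant CJ\,\|w^{-1/2}\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^{-1}$ act on tempered distributions. By \eqref{eq:Qu},
\[
(1-\Gamma)\psi=w^{1/2}Q^{-1}\big(G_2K_1+G_1K_2+1+u-w\big)w^{-1/2}\psi.
\]
The operators $w^{1/2}Q^{-1}$ and $w^{1/2}Q^{-1}G_i$ are bounded, and $0\leqslant1+u-w\leqslant1$. This proves \eqref{eq:vir1}.

Let $F$ be one of the operators $F_J$, $F_JK_1$, $F_JK_2$. It commutes with $G_1$ and $G_2$, so $[x_1,F]=[K_2,F]$ and $[x_2,F]=-[K_1,F]$. The action of $\mathfrak a^\pm$ on the Laguerre basis shows that $F$ and these commutators have norm at most $CJ$. Hence $\|w^{1/2}Fw^{-1/2}\|\leqslant CJ$. By duality,
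\[
\|w^{-1/2}F_J\psi\|+\sum_i\|w^{-1/2}K_iF_J\psi\|\leqslant CJ\,\|w^{-1/2}\psi\|.
\]
Since $|\nabla w^{-1/2}|\leqslant w^{-1/2}$, applying \eqref{eq:vir1} to $F_J\psi$ gives \eqref{eq:vir2}.
\end{proof}

\section{The Dixmier trace of a positive operator}\label{sec:positive}

In Sections \ref{sec:general} and \ref{sec:reduction} we fix $T\in\mathscr D_+$. The constants $C$ depend only on $\xi$ and on an upper bound for $\|T\|_*$. The idea of comparing eigenvalue sums with truncated traces is familiar from the theory of modulated operators \cite{KLPS}, whose results will not be needed.

\subsection{The general formula}\label{sec:general}

Set
\[
Z_t:=t^{-1/2}\chi_tT^{1/2},\qquad L_t:=Z_t^*Z_t,\qquad A_t:=Z_t^*\Gamma Z_t.
\]
The map $t\mapsto Z_t$ is continuous in the Hilbert--Schmidt norm, and
\[
Z_tZ_t^*=\rho_t,\qquad0\leqslant A_t\leqslant2L_t,\qquad\Tr(L_t)\leqslant C,\qquad\|L_t\|\leqslant\|T\|/t.
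\]
Thus the integrals
\[
A:=\int_1^\infty A_t\frac{\dd t}t,\qquad L:=\int_1^\infty L_t\frac{\dd t}t=T^{1/2}w^{-1}T^{1/2}
\]
converge in norm to compact operators. From $t^{-1}\chi_t\leqslant w^{-1}$ we get $L_t\leqslant L$ for all $t$.

Write $\sigma_N$ for the sum of the $N$ largest singular values. Splitting the integral at $t=N$ and using \eqref{eq:KyFan}, we find $\sigma_N(L)\leqslant C\log N$. Hence
\begin{equation}\label{eq:muL}
\mu_N(L)\leqslant C\,\frac{\log N}{N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:general}]
Since $w^{-3/2}=\frac32\int_1^\infty\chi_t\,t^{-5/2}\dd t$, we have $\|w^{-3/4}T^{1/2}\|_2^2\leqslant3\|T\|_*$. Lemma \ref{lem:loc} then gives $\|T^{1/2}\Qx^{-1}T^{1/2}-A\|_1\leqslant C$, so that
\[
|\Sigma_N(T)-\sigma_N(A)|\leqslant C.
\]
For $M\geqslant1$ put $E_t:=\chi_{(1/M,\infty)}(L_t)$. Then $Z_tE_tZ_t^*=\rho_t\chi_{(1/M,\infty)}(\rho_t)$, and therefore
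\[
\Phi_T(M)=\int_1^\infty\Tr(A_tE_t)\frac{\dd t}t.
\]
The projection $E_t$ vanishes for $t\geqslant M\|T\|$. In particular
\begin{equation}\label{eq:Phiupper}
\Phi_T(M)\leqslant\int_1^M\Tr(\Gamma\rho_t)\frac{\dd t}t+C\leqslant2\Psi_T(M)+C.
\end{equation}

\emph{Lower bound.} Take $M=N/\log^3N$. Let $P$ project onto $N$ eigenvectors of $L$ with the largest eigenvalues. From $E_t\leqslant ML_t\leqslant ML$ and \eqref{eq:muL} we obtain
\[
\|E_t(1-P)\|^2=\|(1-P)E_t(1-P)\|\leqslant M\mu_N(L)\leqslant\frac{C}{\log^2N}.
\]
Thus $\|E_t-PE_tP\|\leqslant C/\log N$, which implies $E_t\leqslant P+C/\log N$. We integrate over the range where $E_t\neq0$, which has logarithmic length at most $C\log N$. This gives
\[
\Phi_T(M)\leqslant\Tr(PA)+C\leqslant\sigma_N(A)+C.
\]

\emph{Upper bound.} Take $M=N\log^3N$ and $\delta=1/\log N$. Since $A_t\geqslant0$,
\[
A_t\leqslant(1+\delta)\,E_tA_tE_t+(1+\delta^{-1})\,(1-E_t)A_t(1-E_t).
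\]
The operator $(1-E_t)A_t(1-E_t)$ has norm at most $2\min\{1/M,\|T\|/t\}$. The integral of this bound against $\dd t/t$ is at most $C(\log M)/M$. By \eqref{eq:KyFan} and \eqref{eq:Phiupper},
\[
\sigma_N(A)\leqslant(1+\delta)\Phi_T(M)+C(1+\delta^{-1})\frac{N\log M}{M}\leqslant\Phi_T(M)+C.
\]
This proves \eqref{eq:sandwich}.

\emph{Consequences.} By \eqref{eq:Phiupper} we have $\Sigma_N(T)\leqslant C\log N$, which is membership in the Dixmier ideal. Since $\Phi_T$ is increasing, \eqref{eq:sandwich} extends to real $N$ when $\Sigma_N$ is interpolated linearly. The function $g(s):=\Phi_T(\mathrm e^s)/s$ is bounded for $s\geqslant1$, and
\[
g(s-3\log s)-o(1)\leqslant\frac{\Sigma_{\mathrm e^s}(T)}{s}\leqslant g(s+3\log s)+o(1).
\]
Hence the middle term converges if and only if $g$ does. The substitutions $s'=s\pm3\log s$ show that the averages of $g(s\pm3\log s)$ and of $g(s)$ over $[s_0,S]$ differ by $O(S^{-1}\log S)$. In view of the definition \eqref{eq:Lim} of $\Lim_\omega$, this proves \eqref{eq:general}.
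\end{proof}

The bound \eqref{eq:range} follows from \eqref{eq:general} and \eqref{eq:Phiupper}.

\subsection{Reduction to the trace per unit volume}\label{sec:reduction}

We first remove the spectral cutoff. For $\eta>0$ put
\[
r_\eta(t):=\sum_{k\geqslant t^{1+\eta}}\mu_k(\rho_t).
\]

\begin{lemma}\label{lem:cutoff}
For $\eta>0$ and $N\geqslant100$,
\[
\Big|\Sigma_N(T)-\int_1^N\Tr(\Gamma\rho_t)\frac{\dd t}t\Big|\leqslant2\int_1^Nr_\eta(t)\frac{\dd t}t+C\big(\eta\log N+\log\log N\big).
\]
\end{lemma}

\begin{proof}
Call $I(N)$ the integral on the left. For $1\leqslant M\leqslant N$,
\[
I(M)-\Phi_T(M)\leqslant2\int_1^M\sum_k\min\{\mu_k(\rho_t),1/M\}\frac{\dd t}t.
\]
For $t\leqslant M^{1/(1+\eta)}$ we bound the sum by $r_\eta(t)+2t^{1+\eta}/M$. For the remaining $t$ we bound it by $\|T\|_*$. Therefore
\[
I(M)-\Phi_T(M)\leqslant2\int_1^Nr_\eta(t)\frac{\dd t}t+4+C\eta\log N.
\]
Moreover $|I(N\log^{\pm3}N)-I(N)|\leqslant C\log\log N$. The claim follows from \eqref{eq:sandwich} and \eqref{eq:Phiupper}.
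\end{proof}

\begin{proposition}\label{prop:quant}
For $0<\eta\leqslant\frac14$ and $N\geqslant100$,
\[
|\Sigma_N(T)-\Psi_T(N)|\leqslant C\Big(\int_1^Ne_\eta(t)^{1/2}\frac{\dd t}t+\eta\log N+\log\log N+\frac1\eta\Big).
\]
\end{proposition}

\begin{proof}
Let $J:=\lceil t^\eta\rceil$, so that $e_\eta(t)=\|(1-F_J)Z_t\|_2^2$. The positive contraction $\chi_tF_J\chi_t$ has trace $Jt$. Its spectral projection $P$ for $(\frac12,1]$ therefore has rank at most $4t^{1+\eta}$, and it satisfies $\chi_t-P\leqslant2\chi_t(1-F_J)\chi_t$. For $t\geqslant4^{1/\eta}$ the rank is at most $t^{1+2\eta}$. By Ky Fan's principle,
\[
r_{2\eta}(t)\leqslant\Tr\big((\chi_t-P)\rho_t\big)\leqslant2e_\eta(t)\leqslant Ce_\eta(t)^{1/2}.
\]
The range $t\leqslant4^{1/\eta}$ contributes at most $C/\eta$ to the integral of $r_{2\eta}(t)/t$.

Next, the identity $w^{-1}=\int_1^\infty\chi_s\,s^{-2}\dd s$ gives
\[
\|w^{-1/2}Z_t\|_2^2\leqslant\frac Ct\int_1^\infty\min\{s,t\}\frac{\dd s}{s^2}=C\,\frac{1+\log t}{t}.
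\]
Split $Z_t=(1-F_J)Z_t+F_JZ_t$. Using $\|\Gamma-1\|\leqslant1$ and \eqref{eq:vir2}, we get
\[
\big|\Tr\big((\Gamma-1)\rho_t\big)\big|\leqslant\|Z_t\|_2\|(\Gamma-1)Z_t\|_2\leqslant Ce_\eta(t)^{1/2}+Ct^{-1/4}(1+\log t)^{1/2}.
\]
The last term is integrable against $\dd t/t$. Lemma \ref{lem:cutoff}, with $2\eta$ in place of $\eta$, concludes the proof.
\end{proof}

To obtain \eqref{eq:logformula}, divide by $\log N$, let $N\to\infty$, and then let $\eta\to0$. This proves the first half of Theorem \ref{th:energy}.

\begin{remark}[Uniformity]\label{rk:unif}
The same argument gives \eqref{eq:logformula} uniformly over any subset of $\mathscr D_+$ on which $\|T\|_*$ is bounded and on which $e_\eta(t;T)\to0$ uniformly, for each $\eta>0$.\hfill$\blacktriangleleft$
\end{remark}

\subsection{Two families of counterexamples}\label{sec:examples}

The first family consists of the lowest Landau projections for the fields $\beta B$. For $\beta>0$ let $\varphi_m$, $m\in\N_0$, be the normalization of $(x_1-\ii x_2)^m\mathrm e^{-\beta u/2}$. Put $\Pi^{(\beta)}:=\sum_m\ketbra{\varphi_m}$.

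\begin{proposition}\label{prop:ex1}
One has $2\Omega_B\mathcal T_B(\Pi^{(\beta)})=\beta$ along every F{\o}lner sequence, whereas
\[
\Tr_{\rm Dix}\big(\Qx^{-1}\Pi^{(\beta)}\big)=\frac{2\beta}{1+\beta^2}.
\]
The ratio between the two sides of \eqref{eq:DGM} thus takes every value in $(0,2)$.
\end{proposition}

\begin{proof}
We have $|\varphi_m|^2=\frac{\beta}{2\pi}\mathrm e^{-\beta u}(\beta u)^m/m!$. Summing over $m$ gives the constant $\beta/(2\pi)$, which proves the first claim.

Write $Q_B=(-\Delta+\beta^2|x|^2/4)+\frac12(1-\beta^2)u$. The first summand acts on $\varphi_m$ as multiplication by $\beta(m+1)$. In the state $\varphi_m$, the variable $\beta u$ has mean and variance equal to $m+1$. Hence
\[
\|(\Qx-q_m)\varphi_m\|=O(\sqrt m),\qquad q_m:=\frac{1+\beta^2}{2\beta}(m+1)+2\xi.
\]
The vector $(\Qx-q_m)\varphi_m$ has angular momentum $-m$, and $\Qx\geqslant m+1$ on that sector. Therefore $\|(\Qx^{-1}-q_m^{-1})\varphi_m\|=O(m^{-3/2})$. It follows that $\Qx^{-1}\Pi^{(\beta)}$ differs from $\sum_mq_m^{-1}\ketbra{\varphi_m}$ by a trace class operator. This proves the second claim.
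\end{proof}

In the second family the trace is spread over many states of small weight.

\begin{proof}[Proof of the second half of Theorem \ref{th:energy}]
Fix $\eta\in(0,\frac12)$. Put $J_m:=\lceil(m+1)^\eta\rceil$ and
\[
T:=\sum_{m\geqslant0}\frac1{J_m}\sum_{n<J_m}\ketbra{\psi_{n,m}}.
\]
For each $m$, the positive operator $\Qx^{-1}T$ has the $J_m$ eigenvalues $J_m^{-1}(n+m+1+2\xi)^{-1}$. They are asymptotic to $m^{-1-\eta}$, uniformly in $n<J_m$. As $s\to0$, the number of eigenvalues above $s$ is thus asymptotic to
\[
\sum_{m\leqslant s^{-1/(1+\eta)}}m^\eta\sim\frac1{(1+\eta)s}.
\]
The Dixmier trace is therefore $1/(1+\eta)$.

By \eqref{eq:Qu} we have $\|(u-n-m-1)^2\psi_{n,m}\|\leqslant C(n+1)(m+1)$. Fix $\delta\in(0,1)$. For $n<J_m$, Chebyshev's inequality gives
\[
\int_{\{|u-m-1|\geqslant\delta(m+1)/2\}}|\psi_{n,m}|^2\leqslant C_\delta\,(m+1)^{2\eta-2}.
\]
The right-hand side is summable in $m$. It bounds $\|\chi_t\psi_{n,m}\|^2$ when $m+1\geqslant(1+\delta)t$, so
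\[
\Tr(\chi_tT\chi_t)\leqslant(1+\delta)t+C_\delta.
\]
It also bounds $\|(1-\chi_t)\psi_{n,m}\|^2$ when $m+1\leqslant(1-\delta)t$. For such $m$ and $n<J_m$ we have $n<J:=\lceil t^\eta\rceil$, and hence $\|F_J\chi_t\psi_{n,m}\|\geqslant\|\chi_t\psi_{n,m}\|^2$. Consequently
\[
\Tr(F_J\chi_tT\chi_t)\geqslant(1-\delta)t-C_\delta.
\]
Since $\delta$ is arbitrary, $\Tr(\rho_t)\to1$ and $e_\eta(t)\to0$.
\end{proof}

\section{Magnetic translations and F{\o}lner sequences}\label{sec:uniform}

For $T\geqslant0$, the formula $\nu(\Lambda):=\Tr(\chi_\Lambda T\chi_\Lambda)$ defines a Borel measure, and $\Tr(\rho_t(T^y))=\nu(y+D_t)/t$. We need the following elementary fact, which is a variant of Lorentz's description of almost convergence \cite{Lor}.

\begin{lemma}\label{lem:Folner}
Let $\nu$ be a positive Borel measure on $\R^2$, and let $c\in[0,\infty)$.
\begin{itemize}
\item[(i)] If $\nu(\Lambda_k)/|\Lambda_k|\to c$ along all F{\o}lner sequences, then $\nu(y+D_t)/|D_t|\to c$ uniformly in $y$.
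\item[(ii)] Suppose that $\nu$ has a bounded density $h$, and that $p_N*h\to c$ uniformly for some probability densities $p_N$. Then $\nu(\Lambda_k)/|\Lambda_k|\to c$ along all F{\o}lner sequences.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The hypothesis, applied to concentric discs, shows that $\nu$ is finite on compact sets. If the claim fails, there are $\delta>0$ and arbitrarily large discs $D$ with $|\nu(D)/|D|-c|\geqslant\delta$. Start from $\Lambda_0=\emptyset$ and put $\Lambda_k:=\Lambda_{k-1}\cup D_k\cup D$. Here $D$ is one of these discs, chosen so large that both the area and the $\nu$-measure of $\Lambda_{k-1}\cup D_k$ are at most $|D|/k$. This is a F{\o}lner sequence along which the averages do not tend to $c$.

(ii) For fixed $N$ we have
\[
\frac1{|\Lambda_k|}\Big|\int_{\Lambda_k}(p_N*h-h)\Big|\leqslant\|h\|_\infty\int p_N(y)\frac{|\Lambda_k\triangle(\Lambda_k-y)|}{|\Lambda_k|}\dd y.
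\]
The right-hand side tends to $0$ as $k\to\infty$, by dominated convergence. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
\emph{Lower bound in \eqref{eq:uniform}.} Fix $J$ and let $S:=F_JTF_J$. The projection $F_J$ commutes with $\Qx$ and with $U_y$. Hence $\Qx^{-1/2}S^y\Qx^{-1/2}$ is a compression of $\Qx^{-1/2}T^y\Qx^{-1/2}$, and $\Sigma_N(T^y)\geqslant\Sigma_N(S^y)$.

From $S^y\leqslant\|T\|F_J$ and \eqref{eq:HS} we get $\|S^y\|_*\leqslant(J+1)\|T\|$. By \eqref{eq:comm}, $e_\eta(t;S^y)\leqslant C_J\|T\|t^{-1/2}$ as soon as $t^\eta\geqslant J$. Remark \ref{rk:unif} now gives
\[
\liminf_{N\to\infty}\,\inf_y\frac{\Sigma_N(T^y)}{\log N}\geqslant\liminf_{N\to\infty}\,\inf_y\frac{\Psi_{S^y}(N)}{\log N}\geqslant\underline\tau(S).
\]

\emph{Upper bound in \eqref{eq:uniform}.} Fix $N$ and let $S:=F_NTF_N$. By \eqref{eq:HS}, the measure associated with $S$ has a bounded density $h$. Choose discs $O_k$, with radii tending to infinity, such that $2\pi|O_k|^{-1}\int_{O_k}h\to\underline\tau(S)$. Along a subsequence, the averages $|O_k|^{-1}\int_{O_k}T^y\dd y$ converge weakly to a bounded operator $\overline T\geqslant0$.

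Since $|O_k\triangle(O_k+y)|=o(|O_k|)$, the operator $\overline T$ commutes with all $U_y$. These act irreducibly on the second index of the Laguerre basis and trivially on the first. Therefore $\overline T\psi_{n,m}=\sum_{n'}c_{n'n}\psi_{n',m}$, with coefficients independent of $m$.

Conservation of angular momentum gives $\langle\psi_{n,m},\chi_1\psi_{n',m}\rangle=0$ for $n\neq n'$. The operator $F_N\chi_1F_N$ is trace class, and $\Tr(\chi_1\Pi_n\chi_1)=1$. It follows that
\[
\sum_{n<N}c_{nn}=\Tr\big(\overline TF_N\chi_1F_N\big)=\lim_{k\to\infty}\frac1{|O_k|}\int_{O_k}\Big(\int_{y+D_1}h\Big)\dd y=\underline\tau(S).
\]
On the other hand, $\Qx^{-1}\leqslant N^{-1}+\sum_{n,m<N}(m+1)^{-1}\ketbra{\psi_{n,m}}$. By \eqref{eq:KyFan},
\[
\Sigma_N(T^y)\leqslant\|T\|+\sum_{n,m<N}\frac{\langle\psi_{n,m},T^y\psi_{n,m}\rangle}{m+1}.
\]
Averaging over $y\in O_k$ and letting $k\to\infty$, we obtain
\[
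\inf_y\Sigma_N(T^y)\leqslant\|T\|+(1+\log N)\,\underline\tau(F_NTF_N).
\]
This completes the proof of \eqref{eq:uniform}.

\emph{The equivalence.} Put $\tau:=2\Omega_B\mathcal T_B(T)$. The necessity of \eqref{eq:tight} follows from \eqref{eq:uniform}. For sufficiency, Lemma \ref{lem:Folner} (i) shows that $\Tr(\rho_t(T^y))\to\tau$ uniformly in $y$. Since $\nu(y+D_t)$ increases with $t$, this also gives $\sup_y\|T^y\|_*<\infty$. By \eqref{eq:comm},
\[
\|F_J\chi_t(T^y)^{1/2}\|_2\geqslant\|\chi_tF_J(T^y)^{1/2}\|_2-\big(C_J\|T\|\big)^{1/2}t^{1/4}.
\]
Hence, for every $J$ and every $\eta>0$,
\[
\limsup_{t\to\infty}\ \sup_y\,e_\eta(t;T^y)\leqslant\tau-\underline\tau(F_JTF_J).
\]
Under \eqref{eq:tight} the left-hand side vanishes, and Remark \ref{rk:unif} gives the uniform convergence.
\end{proof}

\section{Perturbations of the Landau Hamiltonian}\label{sec:pert}

In this section $H$ is one of the operators of Theorem \ref{th:potential}, defined by its maximal quadratic form. Constants may depend on $H$ and $\xi$. We use the standard IMS localization identity: for $\psi$ in the domain of $H$ and $\zeta$ real, bounded and Lipschitz,
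\begin{equation}\label{eq:IMS}
\frac12\sum_i\|(K_i-\alpha_i)\zeta\psi\|^2+\int V|\zeta\psi|^2=\operatorname{Re}\langle\zeta\psi,\zeta H\psi\rangle+\frac12\big\||\nabla\zeta|\psi\big\|^2.
\end{equation}
As in \cite[Appendix B]{DGM}, trace norms are estimated by a factorization into two Hilbert--Schmidt operators.

\subsection{A criterion for the Dixmier ideal}

For $t\geqslant1$ put $\phi_t:=(1+u/t)^{-1}$. Then $\|\phi_t\|_{L^2}^2=2\pi t$, $|\nabla\phi_t|\leqslant Ct^{-1/2}\phi_t$ and $|\Delta\phi_t|\leqslant Ct^{-1}\phi_t$.

\begin{lemma}\label{lem:ideal}
Let $P$ be a projection and let $t_0,c\geqslant1$. Assume that
\[
\|\Qx^{-1}\phi_{t_0}^2P\|_1\leqslant c,\qquad\|\phi_t^2P\|_1\leqslant ct\quad\text{for all }t\geqslant t_0.
\]
Then $\|\Qx^{-1}P\|_{1^+}\leqslant Cc$, with $C$ independent of $P$ and $t_0$.
\end{lemma}

\begin{proof}
Put $t_k:=2^kt_0$. Given $N\geqslant2$, let $m$ be the least non-negative integer with $t_m\geqslant N$. Write
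\[
1=\phi_{t_0}^2+\sum_{k<m}\big(\phi_{t_{k+1}}^2-\phi_{t_k}^2\big)+\big(1-\phi_{t_m}^2\big).
\]
We have $0\leqslant\phi_{2t}^2-\phi_t^2\leqslant2(u/t)\phi_t^2$ and $0\leqslant1-\phi_t^2\leqslant2u/t$. Moreover $\Qx^{-1}u$ is bounded. Insert the decomposition between $\Qx^{-1}$ and $P$. Each of the first $m+1$ terms has trace norm at most $Cc$, and the last has operator norm at most $C/N$. By \eqref{eq:KyFan}, $\sigma_N(\Qx^{-1}P)\leqslant Cc\log N$.
\end{proof}

\subsection{Bounded potentials}

Let $H=H_B+V$ with $V$ bounded. For $j\in\Z$ put
\[
P_j:=\chi_{[j,j+1)}(H),\qquad z_j:=j+\ii,\qquad R_j:=(H_B-z_j)^{-1}.
\]
Then $P_j=R_j(H_B-z_j)P_j$ and $\|(H_B-z_j)P_j\|\leqslant\sqrt2+\|V\|_\infty$. Together with \eqref{eq:HS} this gives, uniformly in $j$,
\begin{equation}\label{eq:Pj}
P_j\leqslant CR_jR_j^*,\qquad\|\phi_tP_j\|_2\leqslant C\|\phi_tR_j\|_2\leqslant C\sqrt t.
\end{equation}
The uniformity in the next lemma is what allows us to reach the whole class $\|f\|_W<\infty$.

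\begin{lemma}\label{lem:window}
One has $\sup_{j\in\Z}\|\Qx^{-1}P_j\|_{1^+}<\infty$.
\end{lemma}

\begin{proof}
Let $t\geqslant t_0:=|j|+1$. Apply \eqref{eq:IMS} with $\alpha=0$ and $\zeta=\phi_t$, and sum over an orthonormal basis of the range of $P_j$. This gives $\|K_i\phi_tP_j\|_2^2\leqslant Ct_0t$, and hence $\|\phi_tK_iP_j\|_2^2\leqslant Ct_0t$. The operator $X_t:=(H_B-z_j)\phi_tP_j$ equals
\[
\phi_tP_j(H-z_j)P_j-V\phi_tP_j-\ii\sum_i(\partial_i\phi_t)K_iP_j-\tfrac12(\Delta\phi_t)P_j.
\]
Therefore $\|X_t\|_2\leqslant C\sqrt t$. From $\phi_t^2P_j=(\phi_tR_j)X_t$ and \eqref{eq:Pj} we get $\|\phi_t^2P_j\|_1\leqslant Ct$.

Since $[Q_B,\phi_t]=-(\Delta\phi_t)-2\nabla\phi_t\cdot\nabla$, the operators $\Qx\phi_t\Qx^{-1}$ are uniformly bounded. Hence
\[
\|\Qx^{-1}\phi_{t_0}R_j\|_2^2\leqslant C\|\Qx^{-1}R_j\|_2^2\leqslant C\sum_{n\geqslant0}\frac{1}{(n+1)\,|n+\frac12-z_j|^2}\leqslant\frac C{t_0}.
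\]
For the last inequality, split the sum at $n=|j|/2$. Multiplying by $X_{t_0}$, we obtain $\|\Qx^{-1}\phi_{t_0}^2P_j\|_1\leqslant C$. Lemma \ref{lem:ideal} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:potential} {\rm(i)} and {\rm(ii)}]
By linearity we may assume $f\geqslant0$. By Lemma \ref{lem:window}, the series $\Qx^{-1}T=\sum_j\Qx^{-1}P_jf(H)$ converges absolutely in the Dixmier ideal.

By \eqref{eq:Pj}, $T\leqslant\sum_ng_n\Pi_n$, where
\[
g_n:=C\sum_{j\in\Z}\frac{\sup_{[j,j+1)}f}{|n+\frac12-z_j|^2},\qquad\sum_ng_n\leqslant C\|f\|_W.
\]
The same operator bound holds for every $T^y$. So $\sup_y\|T^y\|_*<\infty$, and the measure associated with $T$ has a bounded density $h$. By \eqref{eq:HS} and \eqref{eq:comm},
\[
e_\eta(t;T^y)\leqslant\sum_{n\geqslant J}g_n+C_J\,t^{-1/2}\sup_ng_n\qquad\text{if }t^\eta\geqslant J.
\]
Remark \ref{rk:unif} thus applies, and uniformly in $y$
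\begin{equation}\label{eq:conv}
\frac{\Sigma_N(T^y)}{\log N}=\frac{\Psi_{T^y}(N)}{\log N}+o(1)=2\Omega_B\,(p_N*h)(y)+o(1).
\end{equation}
Here $p_N:=(\log N)^{-1}\int_1^N|D_t|^{-1}\chi_t\,\frac{\dd t}{t}$ is a probability density.

The case $y=0$, together with \eqref{eq:spectral}, proves (i). For (ii), the ``only if'' part follows from the first equality in \eqref{eq:conv} and Lemma \ref{lem:Folner} (i). The ``if'' part follows from \eqref{eq:conv} and Lemma \ref{lem:Folner} (ii).
\end{proof}

\subsection{Variable magnetic fields}

\begin{proof}[Proof of Theorem \ref{th:potential} {\rm(iii)}]
Again assume $f\geqslant0$. Let $P$ be the spectral projection of $H$ for a bounded interval containing the support of $f$. The diamagnetic inequality \cite{Sim} states that $|\mathrm e^{-H}\psi|\leqslant\mathrm e^{-\inf V}\mathrm e^{\Delta/2}|\psi|$. Thus $\mathrm e^{-H}$ has a kernel bounded in modulus by $C\mathrm e^{-|x-y|^2/2}$, and
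\begin{equation}\label{eq:dia}
\|\zeta P\|_2\leqslant C\|\zeta\|_{L^2},\qquad\zeta\in L^2(\R^2).
\end{equation}
In particular $T\in\mathscr D_+$.

We have $\phi_t(x)/\phi_t(y)\leqslant2+|x-y|^2$. Hence, in the factorization
\[
\phi_t^2P=\big(\phi_t^2\mathrm e^{-H}\phi_t^{-1}\big)\big(\phi_t\mathrm e^{-H}\big)\big(\mathrm e^{2H}P\big),
\]
the first two factors have Hilbert--Schmidt norm $O(\sqrt t)$. So $\|\phi_t^2P\|_1\leqslant Ct$ for all $t\geqslant1$. Lemma \ref{lem:ideal}, with $t_0=1$, puts $\Qx^{-1}T=\Qx^{-1}PT$ in the Dixmier ideal.

Since $\chi_t\leqslant4\phi_t^2$, we also have $\|Z_t\|_1\leqslant C\sqrt t$. Therefore $\mu_k(\rho_t)\leqslant Ct(k+1)^{-2}$ and $r_\eta(t)\leqslant Ct^{-\eta}$. By Lemma \ref{lem:cutoff} and \eqref{eq:spectral}, it remains to prove that $\Tr((\Gamma-1)\rho_t)\to0$. For this it suffices to show that
\begin{equation}\label{eq:last}
\|(\Gamma-1)\chi_tP\|_2^2=o(t).
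\end{equation}

Let $\theta(x):=\max\{0,1-\operatorname{dist}(x,D_t)\}$ and $\zeta:=w^{-1/2}\theta$. By \eqref{eq:dia}, $\|(\theta-\chi_t)P\|_2^2=O(\sqrt t)$. The functions $\zeta$ and $|\nabla\zeta|$ are bounded by $2w^{-1/2}\chi_{3t}$, so their squared $L^2$-norms are $O(1+\log t)$. By \eqref{eq:IMS} and \eqref{eq:dia},
\[
\|(K_i-\alpha_i)\zeta P\|_2^2=O(1+\log t).
\]
The hypothesis on $\alpha$ reads $\int_{D_s}|\alpha|^2=o(s^2)$. Hence
\[
\|\alpha_i\zeta P\|_2^2\leqslant C\int_{D_{3t}}\frac{|\alpha|^2}{w}=C\int_1^\infty\Big(\int_{D_{\min\{s,3t\}}}|\alpha|^2\Big)\frac{\dd s}{s^2}=o(t).
\]
Thus $\|K_i\zeta P\|_2^2=o(t)$, and \eqref{eq:vir1} gives $\|(\Gamma-1)\theta P\|_2^2=o(t)$. This proves \eqref{eq:last}.

Finally take $V=0$ and $\alpha=\frac{\beta-1}2(x_2,-x_1)$, with $\beta>0$ and $\beta\neq1$. Then $\int_{|x|\leqslant R}|\alpha|^2=O(R^4)$, and the lowest eigenprojection of $H$ is $\Pi^{(\beta)}$. By Proposition \ref{prop:ex1}, it violates \eqref{eq:DGM}.
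\end{proof}

\appendix

\section{Facts about the Dixmier trace}\label{app}

We use the conventions of \cite[Appendix B]{DGM}. Let $\mu_0(X)\geqslant\mu_1(X)\geqslant\dots$ be the singular values of a compact operator $X$. Put $\sigma_N(X):=\sum_{k<N}\mu_k(X)$, interpolated linearly for real $N$. Each $\sigma_N$ is a norm which is monotone on positive operators. Hence
\begin{equation}\label{eq:KyFan}
\sigma_N(X)\leqslant\|X_1\|_1+N\|X_2\|\qquad\text{if }X=X_1+X_2\ \text{ or }\ 0\leqslant X\leqslant X_1+X_2.
\end{equation}
In the second case $X_2$ need not be compact. This follows from Ky Fan's principle: for $X\geqslant0$ and integer $N$, $\sigma_N(X)$ is the maximum of $\Tr(PX)$ over the projections $P$ of rank at most $N$.

The \emph{Dixmier ideal} $\mathcal L^{1^+}$ is the Banach ideal defined by the norm $\|X\|_{1^+}:=\sup_{N\geqslant2}\sigma_N(X)/\log N$. Let $\omega$ be a state on $C_{\rm b}([3,\infty))$ which vanishes on the functions tending to zero. For a bounded measurable function $g$ put
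\begin{equation}\label{eq:Lim}
\Lim_\omega g(N):=\omega\Big(\lambda\mapsto\frac1{\log\lambda}\int_3^\lambda g(N)\frac{\dd N}N\Big).
\end{equation}
For positive $X\in\mathcal L^{1^+}$, the \emph{Dixmier trace} is $\Tr_{{\rm Dix},\omega}(X):=\Lim_\omega\sigma_N(X)/\log N$. It extends linearly to a trace on $\mathcal L^{1^+}$ which vanishes on trace class operators. A positive $X$ is called \emph{measurable} if $\sigma_N(X)/\log N$ converges. The index $\omega$ is omitted when the value does not depend on it.

We also use the Lidskii-type theorem of \cite{SZ}. If an ideal is closed under logarithmic submajorization, as $\mathcal L^{1^+}$ is, then every trace on it depends only on the non-zero eigenvalues of its argument, counted with algebraic multiplicity. The products $X_1X_2$ and $X_2X_1$ have the same non-zero eigenvalues, with the same algebraic multiplicities. Therefore
\begin{equation}\label{eq:spectral}
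\Tr_{{\rm Dix},\omega}\big(\Qx^{-1}T\big)=\mathcal D_\omega(T)\qquad\text{if }T\in\mathscr D\text{ and }\Qx^{-1}T\in\mathcal L^{1^+}.
\end{equation}

\end{document}
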